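\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\KT}{\mathbb{KT}}
\newcommand{\bnk}{\mathscr{B}_n^k}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\la}[1]{\langle #1\rangle}

\title{Cyclotomic Birman-Murakami-Wenzl Algebras\\ with Several Flagpoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a ring with admissible parameters, the cyclotomic BMW algebra $\bnk$ is an algebra of tangles in a thickened disc with one flagpole, and it has a basis of $k^n(2n-1)!!$ tangles. We extend this basis theorem to any number of flagpoles, of any orders, on a compact oriented surface with or without boundary. The basis tangles follow the geodesics of the associated orbifold.

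The ground ring is an arbitrary commutative ring, and the conditions on its parameters are necessary and sufficient: each flagpole must be admissible, and each pair of flagpoles of even order must satisfy two further equations. The only surfaces excluded are the closed orbifolds of positive Euler characteristic, the torus, and the sphere with three flagpoles of order three. For these we show that the generic algebra is not free. We also extend the chain of ideals which underlies the cellularity of $\bnk$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The algebras of Birman and Wenzl \cite{BW89} and Murakami \cite{M87} encode the Kauffman link invariant. By a theorem of Morton and Wassermann \cite{MW89}, they are algebras of tangles in a thickened disc. The cyclotomic BMW algebra $\bnk$ of H\"aring-Oldenburg \cite{HO01} has one more generator $Y$, which winds a strand around a vertical flagpole and satisfies an equation of degree $k$. Yu \cite{Y07} proved that, for admissible parameters, $\bnk$ is isomorphic to the corresponding tangle algebra, is free of rank $k^n(2n-1)!!$, and is cellular when the equation splits. All the tangle relations are local, so they make sense for several flagpoles on any surface.

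\begin{defn}\label{defn:KT}
Let $\Sigma$ be a compact connected oriented surface with a set $P=\{p_1,\dots,p_m\}$ of interior points, called \df{flagpoles}, of \df{orders} $k_1,\dots,k_m\geq1$. Let $R$ be a commutative ring with units $q,\lambda$ and an element $A_0$ such that
\[
h_0:=\lambda-\lambda^{-1}+\delta(A_0-1)=0,\qquad\text{where }\delta:=q-q^{-1}.
\]
Each flagpole, of order $k$ say, has its own parameters in $R$: a unit $q_0$ and elements $q_1,\dots,q_{k-1}$, $A_1,\dots,A_{k-1}$. We put $q_k:=-1$.

Fix $2n$ framed points of $(\Sigma\setminus P)\times\{0,1\}$. The $R$-module $\KT$ is generated by the isotopy classes of unoriented framed tangles in $(\Sigma\setminus P)\times[0,1]$ with these endpoints, subject to the following local relations.
\begin{enumerate}
\item[(K1)] $X-X^{-1}=\delta(1-e)$, where $X$ is a crossing and $e$ is a cap and a cup.
\item[(K2)] A curl may be removed at the cost of $\lambda^{\pm1}$, so that $Xe=\lambda e$.
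\item[(K3)] $\sum_{i=0}^kq_iY^i=0$ at each flagpole.
\item[(K4)] A split trivial loop equals $A_0$, and a split closure of $Y^i$ equals $A_i$ for $0<i<k$.
\end{enumerate}
Here $Y$ is a rising strand which goes once around the flagpole, with its framing pointing at the flagpole. Its direction is such that $XYXY=YXYX$ and $YXYe=\lambda^{-1}e$. If $n$ endpoints lie directly above the other $n$, stacking makes $\KT$ into the \df{cyclotomic Kauffman tangle algebra} $\KT_n(\Sigma)$.
\end{defn}

For the disc with one flagpole, Goodman and Hauschild Mosley \cite{GH09} gave another proof of the basis theorem over integral domains, and Wilcox and Yu \cite{WY09} removed the assumption, made in \cite{Y07}, that $A_0$ is a unit. Goodman \cite{G12} treated non-admissible parameters over a field. Categorical versions are due to Gao, Rui and Song \cite{GRS} and Savage and Webster \cite{SW}. Without flagpoles, bases were found by Turaev \cite{T88} and Goodman and Hauschild \cite{GH06} for the annulus, and by Lieberum \cite{L99} for links over a surface with boundary. Tubbenhauer and Vaz \cite{TV} study BMW algebras with several poles and certain cyclotomic quotients; there all closed loops are replaced by scalars, so the algebras differ from ours. A general skein theory with line defects is developed by Chen, Jordan and Romaidis \cite{CJR}.

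Regard $\Sigma$ as an orbifold with a cone point of order $k_j$ at $p_j$. Let $\Gamma$ be its fundamental group, and let $\chi:=\chi(\Sigma)-\sum_j(1-1/k_j)$. We call $\Sigma$ \df{spherical} if it is closed and $\chi>0$. We call it \df{toroidal} if it is closed, $\chi=0$ and all the $k_j$ are odd. Apart from flagpoles of order one, the toroidal surfaces are the torus and the sphere with orders $(3,3,3)$. Spherical and toroidal surfaces are \df{exceptional}. In particular, no surface with boundary is exceptional.

A \emph{standard family} of tangles, defined in Section \ref{sec:standard}, has one member for each pair consisting of a Brauer diagram with strands labelled by $\Gamma$ and a finite multiset of conjugacy classes of infinite order, taken up to inversion. Admissibility and compatibility are the explicit equations of Definition \ref{defn:adm}. For instance, two flagpoles of order two are compatible if $q_0=q_0'$ and $q_1A_1'=q_1'A_1$.

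\begin{thm}\label{thm:main}
If $\Sigma$ is not exceptional, the following are equivalent.
\begin{enumerate}
\item[(i)] Every flagpole is admissible, and any two flagpoles of even order are compatible.
\item[(ii)] For every set of endpoints, every standard family is an $R$-basis of $\KT$.
\item[(iii)] Every standard family in $\KT_0(\Sigma)$ or $\KT_1(\Sigma)$ is linearly independent.
\end{enumerate}
If $\Sigma$ is exceptional, then $\KT_1(\Sigma)$ is not free over the generic ring $R_0$ satisfying \textup{(i)}.
\end{thm}

For the disc with one flagpole, $\Gamma=\Z/k\Z$ and a standard family has $k^n(2n-1)!!$ members. This is the basis theorem of \cite{Y07}, whose generic case is the local input to our proof. When $\Gamma$ is infinite the algebras have infinite rank. We work with tangles throughout, and do not give a presentation by generators and relations.

In Section \ref{sec:span} we show that a standard family spans $\KT$ for all parameters, by minimising the length of a diagram. In Section \ref{sec:adm} we state the conditions on the parameters and construct $R_0$, which turns out to be built from a determinantal ring. Section \ref{sec:free} proves linear independence, the necessity of the conditions, and the failure of freeness on exceptional surfaces. Section \ref{sec:cell} describes the cell structure.

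\section{The Standard Tangles}\label{sec:standard}

In this section we fix the geometry of $\Sigma$ and describe the proposed basis. Until Section \ref{sec:exc} we assume that $\Sigma$ is not spherical.

The interior of $\Sigma$ may be identified with $\tS/\Gamma$, where $\tS$ is the Euclidean plane if $\Sigma$ is closed and $\chi=0$, and is the hyperbolic plane otherwise; see Scott \cite[\S2]{S83}. Here $\Gamma$ acts as a discrete group of orientation-preserving isometries, which we take to have no parabolic elements. The stabiliser of a point over $p_j$ has order $k_j$, and all other stabilisers are trivial.

An \df{axis} is a line of $\tS$ preserved by an element of infinite order. Its stabiliser is infinite cyclic or infinite dihedral. The quotient of the axis by its stabiliser is called a \df{core}. It is either a \emph{circle}, or a \emph{segment} whose ends are flagpoles of even order. A generator $g$ of the translations along an axis is \df{primitive}, and $|g|$ denotes its translation length.

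By a \df{class} we mean a conjugacy class of $\Gamma$ up to inversion. Every class of infinite order is a positive power of a unique primitive class. A primitive class has exactly one core in the hyperbolic case, and a connected family of parallel cores in the Euclidean case.

\begin{lemma}\label{lem:E}
Suppose $\Sigma$ is not exceptional and $1\neq g\in\Gamma$. Let $E(g):=\{x\in\Gamma\mid xgx^{-1}=g^{\pm1}\}$. Either $E(g)$ is cyclic, or it is generated by half-turns $x$ such that $xg$ is also a half-turn.
\end{lemma}

\begin{proof}
If $g$ is a rotation then $E(g)$ fixes its centre, so is cyclic. If $g$ is hyperbolic then $E(g)$ is the stabiliser of its axis. If $g$ is a Euclidean translation then $E(g)$ consists of all the translations and half-turns in $\Gamma$, and half-turns exist because some $k_j$ is even.
\end{proof}

Moving the endpoints gives an isomorphic module. We therefore assume that they project to distinct points $\zeta_1,\dots,\zeta_{2n}$, and put $Q:=P\cup\{\zeta_1,\dots,\zeta_{2n}\}$. We take the $\zeta_i$ in general position: a line through lifts of two different $\zeta_i$ contains no third point over $Q$. Geodesic arcs joining the $\zeta_i$ in pairs then share no interval with one another, with themselves, or with a core.

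\begin{defn}
The \df{type} of a tangle records, for each arc, the $\Gamma$-orbit of the pair of endpoints of a lift to $\tS$, together with the multiset of classes of the closed components. A type is \df{reduced} if all of these classes have infinite order.
\end{defn}

A \df{geodesic system} consists of $n$ geodesic arcs joining the $\zeta_i$ in pairs and finitely many distinct cores, each with a multiplicity $d\geq1$. Its \df{length} is the total length of the arcs plus $d|g|$ for each core. We mark finitely many \emph{vertices} on it, including all its multiple points, all its points in $Q$, and at least one point of each core. Along a lift of each geodesic we use the coordinates $(s,y)$, where $s$ is arc length and $y$ is signed distance.

\begin{defn}\label{defn:straight}
A \df{straight tangle} along a geodesic system has a diagram made of strands $y=\eta\,\xi(s)$, with $\xi$ smooth and $\eta>0$ sufficiently small. There is one strand along each arc, $d$ along each circle and $2d$ along each segment.

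Near a vertex each $\xi$ is a constant, called an \df{offset}. The offset is $0$ at an end of an arc. At an end of a segment the offsets are $\pm\xi_1,\dots,\pm\xi_d$, so that the half-turn joins the strands in pairs. Subject to this the offsets are generic. Between consecutive vertices the strands form a braid. The remaining crossings lie within distance $O(\eta)$ of the vertices. They are called \df{transversal}, and may be chosen freely.
\end{defn}

For a partition $\mu$ of $d$, let $b_\mu$ be a product of distinct braid generators from $X_1,\dots,X_{d-1}$ whose permutation has cycle type $\mu$. Any two such products are conjugate in the braid group.

\begin{defn}\label{defn:standard}
Let $\gamma$ be a reduced type. Represent its arcs by geodesics. If the powers of a primitive class $g$ which occur in $\gamma$ are $g^{\mu_1},g^{\mu_2},\dots$, choose one core of $g$ and give it multiplicity $d=\sum\mu_i$. Let $|\gamma|$ be the length of this system. A \df{standard tangle} $T_\gamma$ is a straight tangle along it, with any framing, in which each core carries $b_\mu$ once, on its first $d$ strands, and all other braids are trivial. A \df{standard family} consists of one $T_\gamma$ for each reduced type $\gamma$, for some choice of the metric and the points $\zeta_i$.
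\end{defn}

\section{Spanning Sets of $\KT$}\label{sec:span}

Let $\ell(T)$ be the infimum of the lengths of the diagrams of a tangle $T$, and let $\KT_{<L}$ be the span of the tangles with $\ell(T)<L$. In this section the parameters are arbitrary, and we prove the following.

\begin{thm}\label{thm:span}
Fix a standard family. Every tangle $T$ is a linear combination of the $T_\gamma$ with $|\gamma|\leq\ell(T)$.
\end{thm}

We show that a shortest counterexample would lie along a graph, then that it could be taken straight, and finally that it could be taken standard.

Call a tangle \df{layered} if each component lies in its own horizontal layer and has monotone height there. We allow a vertical segment from each end of an arc to the boundary, and one vertical segment in each closed component, over a \emph{base point}. Any diagram can be made layered by changing crossings, with any prescribed order of layers, directions and base points. By (K1) and induction on the number of crossings, every diagram is a linear combination of layered diagrams obtained from it by changing and smoothing crossings. This is the familiar method of descending diagrams, as in \cite{MW89,T88}.

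Let $U$ be a round disc with centre $v$, containing no other point of $Q$. The \df{angle} $\theta$ of an arc in $U\setminus v$ with ends on $\partial U$ is the total angle through which a lift turns about the lift of $v$.

\begin{lemma}\label{lem:local}
Every tangle over $U$ is a linear combination of layered tangles with no closed components in which all angles lie in $(-\pi,\pi]$. If $v=\zeta_i$, the arc ending over $v$ may be taken to occupy the layer nearest its endpoint. If $v$ is a flagpole of order $k$ and there are $2r$ endpoints, then $k^r(2r-1)!!$ such tangles suffice.
\end{lemma}

\begin{proof}
Make the tangle layered, taking the base point of each closed component as far from $v$ as possible. Each closed component is then split, and up to framing is trivial or the closure of a power of $Y$. By (K3) and (K4) it is a scalar. If $v$ is not a flagpole, each arc is free to move in its layer. If $v$ is a flagpole, a monotone arc with given ends is determined up to framing by its angle. Relation (K3) connects the angles $\theta,\theta-2\pi/k,\dots,\theta-2\pi$, and its first and last coefficients are units. This leaves $k$ angles for each arc of a given matching.
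\end{proof}

Let $G\subset\Sigma$ be a finite graph with geodesic edges, whose vertices include $Q$. A tangle is \df{carried} by $G$ if it has a diagram consisting of $m_a$ parallel strands along each edge $a$ and an arbitrary tangle in a small disc about each vertex. The \df{weight} of this diagram is $\sum_am_a|a|$, where $|a|$ is the length of $a$. Shrinking the discs shows that $\ell(T)$ is at most the weight.

\begin{lemma}\label{lem:compact}
Let $W$ be a proper submodule of $\KT$ and let $L:=\inf\{\ell(T)\mid T\notin W\}$. Then some tangle outside $W$ is carried by a graph with weight at most $L$.
\end{lemma}

\begin{proof}
Add a point to $Q$ if it is empty. Choose diagrams $T_i\notin W$ of length less than $L+1/i$. We may assume that they are layered.

As $\Sigma$ has no cusps, there are $\rho>0$ and a compact subset $\Sigma_0$ of its interior with the following property. A closed curve of length less than $L+1$ which is shorter than $\rho$, or which leaves $\Sigma_0$, lies in a round disc containing no point of $Q$ except perhaps its centre. Shrink each such component of $T_i$ in its layer and move it to within $1/i$ of $Q$. At most $(L+1)/\rho$ closed components remain. Let $Q_i$ consist of $Q$ and their base points.

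The monotone part of each remaining component, closed or not, is the graph of a path in $\Sigma\setminus Q_i$ with ends at $Q_i$. A homotopy of this path in $\Sigma\setminus Q_i$, fixed near its ends, gives an isotopy of $T_i$. Pull each path tight. It approaches a chain of geodesic segments with ends in $Q_i$, and its windings about $Q_i$ become arbitrarily short. So we may assume that $T_i$ has length less than $L+1/i$ and lies within $1/i$ of the union of $Q_i$ and the geodesic segments of length at most $L+1$ with ends in $Q_i$. The number of these segments is bounded independently of $i$. After passing to a subsequence they converge, and their limits together with $Q$ form a finite graph $G$.

Fix a small $\rho'>0$. For large $i$, the diagram $T_i$ lies in a regular neighbourhood of $G$ which has a thin band of length $|a|-2\rho'$ along each edge $a$. Let $m_a$ be the least number of points of $T_i$ on a perpendicular cross-section of this band transverse to $T_i$. Projection to a geodesic does not increase length, so
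\[
\sum_am_a(|a|-2\rho')\leq L+1/i .
\]
The possible weights on $G$ form a closed discrete set. Hence $\sum_am_a|a|\leq L$ if $\rho'$ is small and $i$ is large. Stretching a collar of each chosen cross-section over the whole edge shows that $T_i$ is carried by $G$ with this weight.
\end{proof}

For a carried tangle, we measure the angle of an arc at a vertex between the edges by which it enters and leaves. The arc is \df{bent} if $|\theta|<\pi$.

\begin{lemma}\label{lem:bent}
Let $T$ be carried with weight $L$.
\begin{enumerate}
\item[(a)] If at some vertex $T$ is layered as in Lemma \ref{lem:local} and has a bent arc, then $\ell(T)<L$.
\item[(b)] Modulo $\KT_{<L}$, the tangle $T$ is a linear combination of straight tangles along geodesic systems of length $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Keep each strand at the height of its layer for a fixed distance along the adjacent edges. Within that distance of the vertex the bent arc is alone in its layer, so we may cut its corner. This saves a fixed length, whereas the excess of the diagram over $L$ can be made arbitrarily small.

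(b) Apply Lemma \ref{lem:local} at every vertex. By (a), we need only consider terms in which every angle is $\pm\pi$. Every component then lifts to a geodesic, so $T$ follows a geodesic system of length $L$. Move each arc within its layer to a curve $y=\eta\xi$ with $\xi$ constant. At a flagpole the sign of $\xi$ is determined by the sign of $\theta$. The strands along each edge remain graphs over that edge, so they form a braid.
\end{proof}

Let $H_d$ be the Iwahori-Hecke algebra, the quotient of the braid group algebra on $d$ strands by $X_i-X_i^{-1}=\delta$. Part (a) of the next lemma is a form of the exchange and round-off argument used for curves by Freedman, Hass and Scott \cite{FHS}.

\begin{lemma}\label{lem:moves}
Let $T$ be a straight tangle with blackboard framing along a system of length $L$. The following hold modulo $\KT_{<L}$.
\begin{enumerate}
\item[(a)] Changing a transversal crossing does not change $T$.
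\item[(b)] $T$ depends on each of its braids through a linear function on the Iwahori-Hecke algebra.
\item[(c)] Changing the offsets without changing their order multiplies $T$ by a unit.
\item[(d)] Inserting $X_d$ at an end of a segment of multiplicity $d$ multiplies $T$ by a scalar.
\end{enumerate}
The factors in \textup{(c)} and \textup{(d)} do not depend on the braids.
\end{lemma}

\begin{proof}
(a) The metric is $dy^2+ds^2$ or $dy^2+\cosh^2\!y\,ds^2$, so the diagram has length $L+O(\eta^2)$. Magnified by $1/\eta$, the lifted diagram near a vertex converges to an arrangement of lines, and possibly a ray, with no triple points. So a transversal crossing has a neighbourhood of radius proportional to $\eta$ which meets no other strand and no point of $Q$. The angle of the crossing is bounded away from zero. Either smoothing therefore has length at most $L+O(\eta^2)-c\eta$ for some $c>0$, and this is less than $L$. Now apply (K1).

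(b) If a crossing of a braid is replaced by $e$, the cap and the cup can be pulled apart along the edge. The result is carried with weight less than $L$.

(c) By (a) we may make $T$ layered at a given vertex. Moving an offset there is an isotopy, unless it passes through $0$ at a flagpole. In that case the angle changes from $\pm\pi$ to $\mp\pi$. By (K3) this multiplies $T$ by a unit and adds terms with a bent arc, which lie in $\KT_{<L}$ by Lemma \ref{lem:bent}(a). At an end of a segment no offset needs to change sign.

(d) Make $T$ layered at that end. Strands $d$ and $d+1$ are the two ends of one arc, so the crossing $X_d$ may be placed in its layer. By Lemma \ref{lem:local}, the tangle in this layer is a scalar multiple of the original arc plus a combination of bent arcs.
\end{proof}

We use the fact that $H_d/[H_d,H_d]$ is spanned by the $b_\mu$, for $\mu$ a partition of $d$; see Geck and Pfeiffer \cite[\S8.2]{GP00}. Segments require the following analogue.

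\begin{lemma}\label{lem:hecke}
Let $t,t'\in R$, and let $\phi$ be a linear map from $H_{2d}$ to an $R$-module such that, for all $x$ and $i$,
\[
\phi(xX_i)=\phi(xX_{2d-i}),\quad \phi(X_ix)=\phi(X_{2d-i}x),\quad \phi(xX_d)=t\phi(x),\quad \phi(X_dx)=t'\phi(x).
\]
Then $\phi$ restricts to a trace on $H_d$, and its image is spanned by the $\phi(b_\mu)$.
\end{lemma}

\begin{proof}
If $x\in H_d$ and $i<d$, then $\phi(X_ix)=\phi(X_{2d-i}x)=\phi(xX_{2d-i})=\phi(xX_i)$. It remains to prove that $\phi(H_{2d})=\phi(H_d)$. We may write $\phi(x)=\omega'x\omega$, where $\omega$ generates the cyclic left module with relations $X_i\omega=X_{2d-i}\omega$ and $X_d\omega=t\omega$, and $\omega'$ generates the analogous right module. For an interval $[a,b]$ of strands, let $H[a,b]$ be generated by $X_a,\dots,X_{b-1}$. We claim that
\begin{equation}\label{eqn:drop}
H[a,b]\,\omega=H[a,b-1]\,\omega=H[a+1,b]\,\omega\qquad\text{if }a<b\text{ and }a+b=2d+1.
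\end{equation}
We have $H[a,b]=\sum_{j=a}^bH[a,b-1]c_j$, where $c_j:=X_{b-1}\cdots X_j$ and $c_b:=1$. If $j=d$ then $c_j\omega=tc_{j+1}\omega$. For any other $j<b$, put $i:=2d-j$. Then $|i-j|\geq2$, and
\[
c_j\omega=c_{j+1}X_i\omega=\begin{cases}X_ic_{j+1}\omega&\text{if }i<j,\\ X_{i-1}c_{j+1}\omega&\text{if }i>j.\end{cases}
\]
In either case the generator on the left lies in $H[a,b-1]$. Descending induction on $j$ gives the first equality of (\ref{eqn:drop}). The second, and the corresponding statements for $\omega'$, follow by symmetry.

Let $K_r:=[r+1,2d-r]$. For odd $r$ put $J_r:=[r,2d-r]$ and $\tau_r:=X_r$. For even $r$ put $J_r:=[r+1,2d-r+1]$ and $\tau_r:=X_{2d-r}$. Then $K_0\supset J_1\supset K_1\supset\dots\supset J_d$, each step removes one strand, and $J_d$ is a single strand. The elements $\tau_1,\dots,\tau_{r-1}$ commute with $HJ_r$, and
\[
HJ_r=HK_r+HK_r\,\tau_r\,HK_r\qquad\text{for }r<d.
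\]

We show by induction that the image of $\phi$ is spanned by the sets $\omega'w\,HJ_r\,\omega$, where $w$ is a product of distinct elements of $\{\tau_1,\dots,\tau_{r-1}\}$. For $r=1$ this is (\ref{eqn:drop}). For the inductive step, consider $\omega'wx\tau_r^{\epsilon}x'\omega=\omega'xw\tau_r^\epsilon x'\omega$ with $x,x'\in HK_r$ and $\epsilon\in\{0,1\}$. By (\ref{eqn:drop}) we may replace $x$ and $x'$ by elements of $HJ_{r+1}$, and these commute with $w\tau_r^\epsilon$.

Taking $r=d$, the image is spanned by the elements $\omega'w\omega$. Every $X_i$ with $i<d$ commutes with every $X_j$ with $j>d$. So each factor $X_{2d-r}$ of $w$ can be moved next to $\omega$ and replaced by $X_r$. This leaves an element of $\phi(H_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Let $W$ be the span of the $T_\gamma$ with $|\gamma|\leq\ell(T)$, and suppose that $T\notin W$. Define $L\leq\ell(T)$ as in Lemma \ref{lem:compact}, so that $\KT_{<L}\subseteq W$. The tangle provided by that lemma has weight exactly $L$. By Lemma \ref{lem:bent}(b), some straight tangle along a system of length $L$ lies outside $W$. We work modulo $\KT_{<L}$ and show that this is impossible.

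By Lemma \ref{lem:moves}(c), we may assume that the offsets at each passage of a core through a vertex are positive and nearly equal. At an end of a segment we assume this of $\xi_1,\dots,\xi_d$. By Lemma \ref{lem:moves}(a), we may assume that each of these bundles of strands lies on its own embedded ribbon. Braids now slide through the vertices by isotopy, so each core carries a single braid.

On a circle, the tangle is a trace function of this braid. On a segment, a crossing $X_i$ with $i<d$ slides around either end and becomes $X_{2d-i}$, so Lemmas \ref{lem:moves}(d) and \ref{lem:hecke} apply. In both cases we may replace the braid by some $b_\mu$. The same moves show that the resulting tangle depends, up to a unit, only on its geodesics and on the partitions $\mu$. In the hyperbolic case it is therefore a unit multiple of some $T_\gamma$ with $|\gamma|=L$, a contradiction.

In the Euclidean case we must also move parallel cores to the one used by $T_\gamma$. Let $c$ be a core and let $c_\eta$ be the parallel core at a small distance $\eta$, on either side. Strands along $c$ whose offsets are all close to $1$, or to $\pm1$ if $c$ is a segment, may equally be regarded as strands along $c_\eta$, provided all other offsets are small. Hence placing $\mu$ on $c_\eta$ gives the same result, up to a unit, as adding the parts of $\mu$ to the partition on $c$, which may be empty. The family of cores is connected, so each partition can be moved to the required core. We obtain the same contradiction.
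\end{proof}

\section{The Admissibility Conditions}\label{sec:adm}

We now state the conditions on the parameters. For a flagpole of order $k$, put $z:=\lceil k/2\rceil$, and let $\kappa$ be $1$ if $k$ is even and $0$ if $k$ is odd. Following Yu \cite[\S3.1]{Y07}, define
\begin{align*}
\beta&:=q_0\lambda-q_0^{-1}\lambda^{-1}+\kappa\delta,\\
B_l&:=\sum_{r=1}^{k-l}q_{r+l}A_r-\sum_{i=\max(l+1,z)}^{\lfloor(l+k)/2\rfloor}q_{2i-l}+\sum_{i=\lceil l/2\rceil}^{\min(l,z-1)}q_{2i-l}&&(1\leq l<k),\\
h_l&:=\lambda^{-1}(q_l+q_0^{-1}q_{k-l})+\delta B_l&&(1\leq l<k),\\
h_l'&:=q_0^{-1}B_{k-l}-B_l-(A_0-1-\kappa q_0^{-1})q_l&&(1\leq l\leq k/2).
\end{align*}
Direct substitution gives the polynomial identity
\begin{equation}\label{eqn:dh}
\delta h_l'=q_0^{-1}h_{k-l}-h_l+(q_0^{-1}\beta-h_0)q_l .
\end{equation}
So $h_l'$ is the polynomial of that name in \cite[\S3.1]{Y07}, where it is written as
\begin{equation}\label{eqn:hprime}
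h_l'=\sum_{r=1}^lq_0^{-1}q_{r+k-l}A_r-\sum_{r=0}^{k-l}q_{r+l}A_r+\big(\text{a signed sum of terms }q_i+q_0^{-1}q_{k-i}\big).
\end{equation}

\begin{defn}\label{defn:adm}
A flagpole is \df{admissible} if $\beta=0$ and $h_l=h_l'=0$ for $1\leq l\leq k/2$. For a flagpole of even order $k=2z$, put $x:=q_z$ and $y:=B_z$. Two flagpoles of even order, the second denoted by primes, are \df{compatible} if
\[
q_0=q_0'\qquad\text{and}\qquad xy'=x'y .
\]
\end{defn}

\noindent\textbf{Remark:} Admissibility is the condition of \cite{Y07}. Over an integral domain it allows two values of $q_0$ at a flagpole of even order, namely $q^{-1}\lambda^{-1}$ and $-q\lambda^{-1}$. The first compatibility equation says that the same value is chosen throughout. Given this, the equations $h_z=0$ imply
\begin{equation}\label{eqn:dDelta}
\delta(xy'-x'y)=0 .
\end{equation}
The second equation is nevertheless not redundant. Over $\mathbb F_2$, take $k=k'=2$, $q=\lambda=q_0=q_0'=1$, $A_0=0$, $(q_1,A_1)=(1,0)$ and $(q_1',A_1')=(0,1)$. Both flagpoles are admissible, but $xy'-x'y=1$. Section \ref{sec:nec} will show that $\KT_0(\Sigma)=0$ in this case.

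\subsection{The Generic Ground Ring}

Suppose there are $r$ flagpoles of even order. In $\Z[q^{\pm1},u^{\pm1},A_0,x_1,y_1,\dots,x_r,y_r]$ put $\lambda:=q^{-1}u$, and let $I$ be the ideal of $2\times2$ minors of
\[
\begin{pmatrix}-\lambda\delta&u-1&x_1&\cdots&x_r\\ u+1&A_0-1-u&y_1&\cdots&y_r\end{pmatrix}.
\]
Let $C$ be the quotient by $I$. Form $R_0$ by adjoining to $C$ an element $\sigma_j$ with $\sigma_j^2=1$ for each flagpole of odd order, and indeterminates $q_l,B_l$, where $1\leq l<k/2$, for every flagpole.

The remaining parameters of $R_0$ are defined as follows. At a flagpole of even order put $q_0:=u^{-1}$ and $(q_z,B_z):=(x_j,y_j)$. At a flagpole of odd order put $q_0:=\sigma_j\lambda^{-1}$. For $l<k/2$, solve $h_l=0$ for $q_{k-l}$ and $h_l'=0$ for $B_{k-l}$. Finally recover the $A_l$ from the $B_l$; the equations are triangular with diagonal entries $q_k=-1$.

\begin{prop}\label{prop:universal}
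The ring $R_0$ satisfies condition \textup{(i)} of Theorem \ref{thm:main}. If $R$ satisfies \textup{(i)}, there is a homomorphism $R_0\to R$ such that $\KT(R)\cong\KT(R_0)\otimes_{R_0}R$.
\end{prop}

\begin{proof}
With $q_0=u^{-1}=(q\lambda)^{-1}$, the equation $\beta=0$ holds identically at flagpoles of even order. The minors of the matrix are then $-\lambda h_0$, the elements $-\lambda h_z$ and $h_z'$ for each such flagpole, and the elements $x_iy_j-x_jy_i$. So $R_0$ is universal among rings which satisfy (i) and have this value of $q_0$.

Now let $R$ satisfy (i). If there are flagpoles of even order, their common $q_0$ satisfies $\delta=(q_0\lambda)^{-1}-q_0\lambda$. The relations and conditions involve $q$ only through $\delta$, so we may replace $q$ by $(q_0\lambda)^{-1}$. This gives the homomorphism. The last claim holds because $\KT$ is defined by generators and relations.
\end{proof}

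\begin{lemma}\label{lem:domain}
The ring $C$ is an integral domain of characteristic zero in which $\delta\neq0$ and $A_0\neq0$.
\end{lemma}

\begin{proof}
We use the theorem of Eagon and Northcott \cite{EN62} on the maximal minors of a $2\times(r+2)$ matrix over a Cohen-Macaulay ring. Every minimal prime of $I$ has height at most $r+1$, and if $I$ has height $r+1$ then it has no embedded primes.

Let $\mathfrak p$ be a prime containing $I$ and $\delta$. It contains $u^2-1$ and each $(u+1)x_j$. If $u+1\notin\mathfrak p$, then $\mathfrak p$ contains $\delta,u-1,x_1,\dots,x_r$. If $u+1\in\mathfrak p$ and $2\notin\mathfrak p$, then it contains $\delta$, $u+1$ and the $r$ elements $2y_j+A_0x_j$. Otherwise it contains $\delta$, $u+1$, $2$ and the minors of the generic $2\times r$ matrix, which contribute height at least $r-1$. In every case $\mathfrak p$ has height at least $r+2$, so it is not minimal over $I$.

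Once $\delta$ is inverted, $I$ is generated by the minors involving the first column, and these determine $A_0,y_1,\dots,y_r$. Thus $C[\delta^{-1}]\cong\Z[q^{\pm1},u^{\pm1},x_1,\dots,x_r][\delta^{-1}]$. Hence $I$ has a single minimal prime, which has height $r+1$ and does not contain $\delta$. There are no embedded primes, so $\delta$ is not a zero divisor and $C$ embeds in $C[\delta^{-1}]$.
\end{proof}

For each choice $\sigma$ of signs $\sigma_j=\pm1$, let $R_\sigma$ be the corresponding quotient of $R_0$. It is a polynomial ring over $C$. Since $2$ is not a zero divisor in $C$,
\begin{equation}\label{eqn:embed}
R_0\hookrightarrow\prod_\sigma R_\sigma .
\end{equation}
We set $\sigma_j:=1$ at flagpoles of even order.

\begin{lemma}\label{lem:dvr}
The ring $R_\sigma$ is contained in a discrete valuation ring $D\supset\Q$, with uniformiser $\varpi$, such that modulo $\varpi$
\begin{equation}\label{eqn:classical}
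q\equiv\lambda\equiv1,\qquad A_0\equiv0,\qquad\text{and at }p_j,\quad q_0\equiv\sigma_j,\quad q_i\equiv A_i\equiv0\ \ (0<i<k_j).
\end{equation}
\end{lemma}

\begin{proof}
The values (\ref{eqn:classical}) in $\Q$ satisfy $q_i+q_0^{-1}q_{k-i}=0$ for $0\leq i\leq k$. By (\ref{eqn:hprime}) they satisfy (i), so they define a homomorphism $R_\sigma\to\Q$. The localisation at its kernel is a Noetherian local domain which contains $\Q$ and is not a field. Every such ring is dominated by a discrete valuation ring of its field of fractions \cite[7.1.7]{EGA}.
\end{proof}

\section{The Freeness of $\KT$}\label{sec:free}

In this section we prove Theorem \ref{thm:main}. We use the following case of the basis theorem for one flagpole.

\begin{thm}[Yu {\cite[Chapter 4]{Y07}}]\label{thm:yu}
Let $\Sigma$ be a disc with one admissible flagpole of order $k$, and let $R$ be a field with $A_0\neq0$. Then $\KT_r(\Sigma)$ has dimension $k^r(2r-1)!!$ for every $r\geq0$.
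\end{thm}

A flagpole of order one with $q_0=\lambda^{-1}$ can be crossed freely, so this includes the disc with no flagpole.

\subsection{Linear Independence}\label{sec:indep}

Suppose $\Sigma$ is not exceptional. Let $D$ be as in Lemma \ref{lem:dvr}, and write $K:=\KT(D)$. We show that $K$ has no torsion by checking consistency around loops in a space of curves. This strategy was used by Kalfagianni and Lin \cite{KL} and Kalfagianni \cite{K10} to construct power series invariants of links in $3$-manifolds.

We first remove the signs $\sigma_j$. The kernel of $\pi_1(\Sigma\setminus P)\to\Gamma$ is the fundamental group of the punctured plane. It has a conjugation-invariant character taking the value $\sigma_j$ on a small loop about each point over $p_j$. Dividing $\pi_1(\Sigma\setminus P)$ by the kernel of this character gives a central extension $\widetilde\Gamma$ of $\Gamma$ by a subgroup of $\{\pm1\}$. Every lift of a half-turn has square $1$, because $\sigma_j=1$ when $k_j$ is even. By Lemma \ref{lem:E}, a relation $xgx^{-1}=g^{\pm1}$ in $\Gamma$ therefore holds for any lifts of $x$ and $g$. Hence distinct lifts of $g$ are never conjugate, even up to inversion.

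If $\widetilde\Gamma\neq\Gamma$, label the two lifts of each class, and of each type of arc, by $+1$ and $-1$. Otherwise give every label the value $+1$. Let $[T]$ be the tangle $T$ multiplied by the labels of its components. This sign is unchanged by crossing changes and curls. It is multiplied by $\sigma_j$ when $Y^{k_j}$ is replaced by $1$.

Define a graph $\mathcal G$ whose vertices are the isotopy classes of tangles and one more vertex $0$, with $[0]:=0$. Each instance of a relation gives an edge $a:T\to T'$. For (K1) it changes the crossing, for (K2) it removes the curl, for (K3) it replaces $Y^k$ by $1$, and for (K4) it joins the tangle with the loop to $0$. By (\ref{eqn:classical}) the relation takes the form
\begin{equation}\label{eqn:edge}
[T]-[T']=\varpi y_a
\end{equation}
for a definite linear combination $y_a$ of tangles. We call $y_a$ the \df{label} of $a$, and give the reversed edge the label $-y_a$.

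Thus $K/\varpi K$ has a basis indexed by the components of $\mathcal G$ which do not contain $0$. Edges between tangles preserve the type, and a tangle adjacent to $0$ has a type which is not reduced. Therefore
\begin{equation}\label{eqn:modpi}
\text{tangles of distinct reduced types are linearly independent in }K/\varpi K .
\end{equation}

\begin{lemma}\label{lem:cycle}
The sum of the labels along any closed path in $\mathcal G$ is zero in $K$.
\end{lemma}

\begin{proof}
\textbf{Step 1: local division.} A \emph{chart} is a disjoint union $U$ of one or two discs, each containing at most one flagpole. The module of tangles over one such disc, with any $2r$ boundary points, is spanned over $D$ by $k^r(2r-1)!!$ elements, by Lemma \ref{lem:local}. It has this dimension over the field of fractions, by Theorem \ref{thm:yu}. So it is free, and the module of tangles over $U$ is free as well.

Suppose $T$ and $T'$ agree outside $U$, and are related by an orbifold homotopy supported in $U$. A generic such homotopy consists of isotopies and moves of the first three kinds above. So $[T]-[T']$ is divisible by $\varpi$ in the module of $U$, and the quotient is unique. Gluing back the outside gives an element $\partial(T,T')\in K$. Similarly, if a closed component of $T$ lies over $U$, then $[T]$ is divisible by $\varpi$ in the module of $U$, which defines $\partial(T,0)$. These elements are unchanged when the chart is enlarged, and they are additive within one chart. The labels $y_a$ are special cases.

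Call a round disc \emph{small} if it contains no flagpole except perhaps at its centre and its radius is below a fixed bound. Choose the bound so that any two small discs lie in a chart. Then $\partial$ does not depend on the small disc used to compute it. Choose $\rho>0$ so that every set of diameter less than $10\rho$ lies in a small disc.

\textbf{Step 2: a potential on polygons.} We may assume that the closed path meets $0$ at most at its beginning and end. All its tangles then have the same type. Fix lifts of the endpoints of each arc according to this type. Fix an element $g_i\in\Gamma$ for each closed component, using equal elements for equal classes.

Let $N$ be large. A \emph{polygon} consists of points $v_0,\dots,v_N$ of $\tS\times[0,1]$ for each arc, with the chosen ends, and points $(v_a)_{a\in\Z}$ with $v_{a+N}=g_iv_a$ for the $i$th closed component. Consecutive points are at distance less than $\rho$ and are joined by geodesics, and only the ends of arcs lie on the boundary. Since distance is a convex function, the polygons form a convex open subset $\Omega$ of a power of $\tS\times(0,1)$. In particular $\Omega$ is contractible.

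Choose a countable dense set $Z\subset\Sigma\times(0,1)$ at random. Call a polygon \emph{generic} if its free vertices lie over distinct points of $Z$. Almost surely every generic polygon projects to an embedded tangle which misses the flagpoles and has a blackboard framing. We fix such a set $Z$. We use this framing, adjusted at each endpoint by a fixed rule depending on the last edge.

A \emph{box} is a subset of $\Omega$ which is a product of convex open sets of diameter less than $\rho$. A \emph{step} is a pair $c,c'$ of generic polygons in a box which differ in one vertex. It is supported in a small disc, so $\partial(c,c')$ is defined. The sum of $\partial$ vanishes around a triangle of steps moving one vertex, and around a square of steps moving two vertices, because each takes place in one chart.

It follows that the sum vanishes around every closed chain of steps in a box. Indeed, choose a generic polygon $c^*$ in the box using new points of $Z$. Replacing one vertex throughout the chain by that of $c^*$ changes the sum only by triangles and squares. After doing this for every vertex, the chain is constant. So on the generic polygons of each box there is a function $\phi$, unique up to a constant, such that
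\[
\phi(c)-\phi(c')=\partial(c,c')\qquad\text{for every step.}
\]
Intersections of boxes are boxes and $\Omega$ is simply connected. Hence these functions may be normalised to give one function $\phi$, with values in $K$, on all generic polygons.

The function $\phi$ takes equal values at $c$ and $c'$ if they are joined by a path of embedded polygons which misses the flagpoles and carries the framing of $c$ to that of $c'$. To see this, approximate the path by very short steps. Each is an isotopy up to some number $j$ of curls, so has $\partial=\varpi^{-1}(1-\lambda^j)$ times its initial tangle. The sum telescopes to $\varpi^{-1}(1-\lambda^{\sum j})[c]=0$.

\textbf{Step 3: relabelling.} Let $\Pi$ be the group generated by permutations of closed components with equal $g_i$, and by the maps $v_a\mapsto xv_{\pm a}$ on the $i$th component, where $xg_i^{\pm1}x^{-1}=g_i$. It acts on $\Omega$, preserving boxes and the underlying tangles. So $\psi(\tau):=\phi(\tau c)-\phi(c)$ is independent of $c$, and $\psi:\Pi\to K$ is a homomorphism. We claim that $\psi=0$.

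Suppose first that every $g_i$ has infinite order. The element $g_i$ acts by the shift $v_a\mapsto v_{a+N}$. For a polygon inscribed in a smooth tangle, with $N$ large, this shift is achieved by sliding the vertices once along the component. Hence $\psi(g_i)=0$ by Step 2. By Lemma \ref{lem:E}, $\Pi$ is generated by elements of finite order and elements of which some $g_i$ is a power. Since $K$ is a $\Q$-vector space, $\psi=0$.

Now suppose that some $g_i$ have finite order. For each such $i$, let $\Omega_i\subseteq\Omega$ consist of the polygons whose $i$th lifted component has diameter less than $\rho$. These sets are open and convex, and any two of them meet. On $\Omega_i$ the $i$th component lies over a small disc, so $\partial(c,0)$ is defined. For a step in $\Omega_i$, a chart containing this disc and the step shows that $\partial(c,c')=\partial(c,0)-\partial(c',0)$. Thus $\phi(c)-\partial(c,0)$ is constant on each $\Omega_i$, and hence on their union. Normalise $\phi$ so that
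\begin{equation}\label{eqn:small}
\phi(c)=\partial(c,0)\qquad\text{on }\bigcup_i\Omega_i .
\end{equation}
Both the union and the right hand side are invariant under $\Pi$, so again $\psi=0$.

\textbf{Step 4: conclusion.} Realise the closed path by smooth isotopies alternating with moves in very small balls, using blackboard framed representatives at the time of each move. Parametrise the components, lift them, and inscribe polygons with $N$ large, perturbing them to be generic. By Step 2, $\phi$ is unchanged along each isotopy and drops by $y_a$ across each move $a$ between tangles. So these labels sum to $\phi(c)-\phi(c')$, where $c$ and $c'$ are the first and last polygons.

If the path avoids $0$, then after a final isotopy adjusting the parametrisation we have $c'\in\Pi c$, and the sum vanishes by Step 3. If it begins and ends at $0$, its first and last edges contribute $-\phi(c)$ and $\phi(c')$ by (\ref{eqn:small}), so the total is zero.
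\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
We first show that $K$ is torsion-free. In the free $D$-module on isotopy classes, put $r_a:=[T]-[T']-\varpi y_a$ for each edge $a:T\to T'$. Suppose $\varpi w=\sum_ac_ar_a$. Modulo $\varpi$, the chain $\sum c_aa$ is a cycle of $\mathcal G$. Hence $c_a=c_a'+\varpi c_a''$, where $\sum c_a'a$ is a $D$-linear combination of closed paths. Cancelling $\varpi$ gives
\[
w=-\sum_ac_a'y_a+\sum_ac_a''r_a,
\]
which is zero in $K$ by Lemma \ref{lem:cycle}.

A non-trivial relation among the members of a standard family could therefore be divided by $\varpi$ until some coefficient was a unit, contradicting (\ref{eqn:modpi}). So the family is independent over $D$, hence over each $R_\sigma$, and hence over $R_0$ by (\ref{eqn:embed}). By Theorem \ref{thm:span} it is a basis of $\KT(R_0)$. Proposition \ref{prop:universal} completes the proof.
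\end{proof}

\subsection{Necessity of the Conditions}\label{sec:nec}

Clearly (ii) implies (iii), and we now show that (iii) implies (i). The following observation lets us do the longer calculations modulo $\delta$.

\begin{lemma}\label{lem:sat}
Let $J$ be an ideal with $\delta J=0$, and let $M$ be a module such that $\delta$ acts injectively on $M/JM$. Then $JM\cap\delta M=0$.
\end{lemma}

\begin{proof}
If $\delta w\in JM$ then $w\in JM$, so $\delta w=0$.
\end{proof}

For a given flagpole, let $V$ be the module of tangles over a disc about it with two endpoints at the top. Let $v_0$ be the cup and $v_a:=Y^av_0$. For arbitrary parameters, the calculations of \cite[Chapter 1 and \S3.1]{Y07} give
\begin{align}
Xv_a&=\lambda^{-1}v_{-a}+\delta\sum_{s=1}^{a-1}(A_{a-s}v_{-s}-v_{a-2s})\qquad(1\leq a<k),\label{eqn:Xv}\\
0&=q_0(X-Y^{-1}X^{-1}Y^{-1})v_0=\beta v_0+\sum_{l=1}^{k-1}h_lv_{-l}.\label{eqn:betav}
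\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
\textbf{Admissibility.} Take $\zeta_1$ and $\zeta_2$ very near the flagpole. The $k$ shortest geodesics between them, drawn with monotone height, are standard tangles in $\KT_1(\Sigma)$. Up to units they are the images of $k$ consecutive $v_a$, after one endpoint is bent to the bottom. As $Y$ is invertible, any $k$ consecutive $v_a$ are therefore independent. By (\ref{eqn:betav}), $\beta=h_1=\dots=h_{k-1}=0$.

Let $S$ be the universal ring for one flagpole subject to these equations and $h_0=0$. If $k$ is even we also impose $q=(q_0\lambda)^{-1}$, as in Proposition \ref{prop:universal}. Let $J$ be generated by the $h_l'$. Then $\delta J=0$ by (\ref{eqn:dh}). The ring $S/J$ is the ring $R_0$ of the disc, over which $V$ is free. By Lemma \ref{lem:domain}, Lemma \ref{lem:sat} applies to $V(S)$.

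Modulo $\delta$ we have
\begin{equation}\label{eqn:moddelta}
\lambda^2\equiv1,\qquad q_i\equiv-q_0^{-1}q_{k-i}\quad(0\leq i\leq k),\qquad Xv_a\equiv\lambda^{-1}v_{-a}\quad(1\leq a<k).
\end{equation}
Since $eX=\lambda e$, it follows that $ev_{-a}\equiv ev_a=A_av_0$. By (\ref{eqn:hprime}),
\[
h_l'v_0\equiv-\sum_{r=1}^lq_{l-r}\,ev_{-r}-\sum_{r=0}^{k-l}q_{l+r}\,ev_r=-e\sum_{i=0}^kq_iv_{i-l}=0 .
\]
So $h_l'v_0=0$ over $S$, by Lemma \ref{lem:sat}, and hence over $R$. Thus $h_l'=0$ in $R$.

\textbf{The first compatibility equation.} Take two flagpoles of orders $2z$ and $2z'$, and a shortest geodesic between them. It has no flagpole of even order in its interior, since a half-turn about such a point would give a shorter one. So it is a segment core. Let $L$ be twice its length. Joining $v\in V$ to $v'\in V'$ by a band along this segment defines a pairing $\la{v,v'}\in\KT_0(\Sigma)$, and sliding a crossing along the band gives $\la{Xv,v'}=\la{v,Xv'}$.

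By Lemma \ref{lem:bent}(a), $\la{v_a,v_b'}\in\KT_{<L}$ if $|a|<z$ or $|b|<z'$. By (\ref{eqn:Xv}) and (K3), $Xv_z\equiv(q_0\lambda)^{-1}v_z$ modulo the $v_a$ with $|a|<z$. Hence
\[
(q_0^{-1}-q_0'^{-1})\la{v_z,v_{z'}'}\in\KT_{<L}.
\]
Modulo $\KT_{<L}$, the element $\la{v_z,v'_{z'}}$ is a unit multiple of a standard tangle of length $L$. By Theorem \ref{thm:span}, $\KT_{<L}$ lies in the span of the shorter standard tangles. So (iii) gives $q_0=q_0'$.

\textbf{The second compatibility equation.} Let $\Delta:=xy'-x'y$. We show that $\Delta$ annihilates the empty tangle $\emptyset$, which is standard. It suffices to do so in a disc containing only these two flagpoles, over the universal ring $S$ in which both are admissible and $q_0^{-1}=q_0'^{-1}=u=q\lambda$. The quotient by $J:=(\Delta)$ is the ring $R_0$ of this disc. By (\ref{eqn:dDelta}), Lemma \ref{lem:sat} applies, so we may again work modulo $\delta$.

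Define the pairing by an untwisted band, so that $\la{v_a,v_0'}=A_a\emptyset$ and $\la{v_0,v_a'}=A_a'\emptyset$. Put $w:=\sum_{r=1}^zq_{z+r}v_r$, and define $w'$ likewise. By (\ref{eqn:moddelta}) and (K3),
\[
Xw\equiv-q\sum_{r=1}^zq_{z-r}v_{-r}=q(w+xv_0).
\]
So $\la{Xw,w'}=\la{w,Xw'}$ gives $x\la{v_0,w'}\equiv x'\la{w,v_0'}$. By the definition of $B_z$,
\[
y\,\emptyset-\la{w,v_0'}=\sum_{1\leq i\leq z/2}(q_{z-2i}-q_{z+2i})\,\emptyset\equiv-(1+u)\sum_{1\leq i\leq z/2}q_{z+2i}\,\emptyset .
\]
Also $(1+u)x'\equiv0$ by (\ref{eqn:moddelta}). Hence $x'\la{w,v_0'}\equiv x'y\,\emptyset$, and by symmetry $x\la{v_0,w'}\equiv xy'\,\emptyset$. Therefore $\Delta\emptyset\equiv0$, as required.
\end{proof}

\subsection{The Exceptional Surfaces}\label{sec:exc}

It remains to prove the last sentence of Theorem \ref{thm:main}. The determinant argument in part (a) below is the one used for Hecke algebras of spherical orbifolds by Etingof \cite{E17} and Etingof and Rains \cite{ER05}.

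\begin{prop}\label{prop:exc}
\begin{enumerate}
\item[(a)] If $\Sigma$ is spherical, there are parameters in $\Q(q,\lambda)$ which satisfy \textup{(i)} and for which $\KT_1(\Sigma)=0$.
\item[(b)] If $\Sigma$ is toroidal, there are parameters in $\Q[[\varpi]]$ which satisfy \textup{(i)} and for which $\KT_1(\Sigma)$ has non-zero torsion.
\end{enumerate}
In both cases $\KT_1(\Sigma)$ is not free over $R_0$.
\end{prop}

\begin{proof}
(a) Take $q_i=0$ for $0<i<k$, and $q_0=\lambda^{-1}q^{-\kappa}$. Solve $h_0=\dots=h_{k-1}=0$ for the $A_i$. Since $\delta$ is invertible, (i) holds by (\ref{eqn:dh}). Let $Y_j\in\KT_1(\Sigma)$ take the strand around $p_j$. The element $\lambda Y_j$ has constant framing in a planar chart containing all the flagpoles. A loop around all of them is the inverse of a loop around an empty disc, where $Y=\lambda^{-1}$. Hence, for suitable connecting paths, $\lambda^{-1}\prod_j(\lambda Y_j)=\lambda$; that is,
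\[
Y_1\cdots Y_m=\lambda^{2-m}.
\]
Each $Y_j^{k_j}$ is the scalar $q_0$ of $p_j$, and $\Gamma$ is finite. So the $Y_j$ generate an algebra of finite dimension $N$. Take determinants in its regular representation, raise to the power $\prod_jk_j$, and compare powers of $\lambda$. This gives $-N\sum_j1/k_j=N(2-m)$, that is, $N\chi=0$. Thus $N=0$ and $1=0$.

(b) Take all $\sigma_j=1$, $q=\lambda=1+\varpi$ and $A_0=0$, and give the indeterminates of $R_0$ the constant values which they have in (\ref{eqn:classical}). Then (\ref{eqn:classical}), (\ref{eqn:edge}) and (\ref{eqn:modpi}) hold with $[T]=T$, and $\delta/\varpi$ is a unit.

Let $g,g'$ be a basis of the translation lattice $\Lambda\subseteq\Gamma$. Consider a vertical strand together with a closed component along a core of $g$. Translating a lift of this component by $g'$ gives, after perturbation, a closed path in $\mathcal G$. Let $w$ be the sum of its labels. Then $\varpi w=0$ by (\ref{eqn:edge}).

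The closed component crosses the vertical strand once for each coset $\Lambda x$ in $\Gamma$. The label of this crossing change is $\pm\delta/\varpi$ times the difference of two arcs, of types $x^{-1}gx$ and $x^{-1}g^{-1}x$. All these types are distinct, because $\Gamma$ contains no half-turn. Every tangle in every other label contains the vertical strand. By the description of $K/\varpi K$ in Section \ref{sec:indep}, $w\neq0$.

Freeness is preserved by specialisation, so (b) rules it out in the toroidal case. In the spherical case, $\KT_1(\Sigma)$ is non-zero at the values (\ref{eqn:classical}) in $\Q$ with all $\sigma_j=1$, since the identity tangle is not joined to $0$ in $\mathcal G$. A non-zero free module cannot specialise to zero, so (a) rules out freeness.
\end{proof}

\section{The Cell Structure of $\KT_n(\Sigma)$}\label{sec:cell}

Yu \cite{Y07} deduces the cellularity of $\bnk$ from a chain of ideals whose layers are built from Ariki-Koike algebras. In this section we extend that chain. We assume that $\Sigma$ is not exceptional and that condition (i) holds.

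For any set of endpoints, let $I_r\subseteq\KT$ be the span of the tangles which meet some level $\Sigma\times\{t\}$ transversely in at most $r$ points. In $\KT_n(\Sigma)$ these form a chain of two-sided ideals. Put $\mathfrak h_r:=\KT_r(\Sigma)/I_{r-2}$. For the disc with one flagpole this is the Ariki-Koike algebra.

Let $r=n-2f$. For each way of joining $2f$ of the top points in pairs by geodesic arcs, draw a standard tangle along these arcs and continue the other $r$ top points vertically downwards. Attach a fixed braid bringing these $r$ strands to the endpoints of $\KT_r(\Sigma)$. Let $V_{n,f}$ be the resulting set of tangles, and define $V_{n,f}'$ in the same way from the bottom points.

\begin{thm}
The algebra $\mathfrak h_r$ is free, with a basis indexed by pairs consisting of an element of $\Gamma\wr\mathfrak S_r$ and a finite multiset of classes of infinite order. Stacking induces an isomorphism of $R$-modules
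\[
RV_{n,f}\otimes\mathfrak h_r\otimes RV_{n,f}'\longrightarrow I_r/I_{r-2},\qquad v\otimes x\otimes v'\mapsto vxv'.
\]
For $a\in\KT_n(\Sigma)$ and $v\in V_{n,f}$ there are elements $c_a(w,v)\in\mathfrak h_r$, independent of $x$ and $v'$, such that
\[
a\cdot vxv'\equiv\sum_{w\in V_{n,f}}w\,c_a(w,v)x\,v'\pmod{I_{r-2}},
\]
and similarly for multiplication on the right.
\end{thm}

\begin{proof}
For each set of endpoints, choose the standard family so that arcs with both ends at the top pass over all other components, and arcs with both ends at the bottom pass under them. Its members with $r$ through arcs may then be taken to be the products $vxv'$. Here $x$ runs over the members with $r$ through arcs of a standard family of $\KT_r(\Sigma)$, which depends on $v$ and $v'$.

We show by induction on $r$, for all sets of endpoints, that $I_r$ is spanned by the members with at most $r$ through arcs. These members lie in $I_r$. Conversely, suppose a tangle factors as $T_1T_2$ through $r$ points. Expanding both factors by Theorem \ref{thm:span} expresses it, modulo $I_{r-2}$, as a combination of products $vxv'$ with $x\in\KT_r(\Sigma)$. Expanding $x$ completes the induction.

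By Theorem \ref{thm:main}, the members with exactly $r$ through arcs therefore form a basis of $I_r/I_{r-2}$. The case $n=r$ shows that the elements $x$ above form a basis of $\mathfrak h_r$, and the isomorphism follows. Finally, expanding $av$ gives $av\equiv\sum_ww\,c_a(w,v)$ modulo $I_{r-2}$, and multiplying on the right by $xv'$ gives the stated rule.
\end{proof}

\end{document}
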